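\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\renewcommand{\P}{{\mathfrak P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\est}[1]{\langle #1\rangle}
\renewcommand{\d}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Multi-products for degenerate parabolic equations]{Multi-product representation for possibly degenerate parabolic equations: optimal rates and a logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isozaki and Le Rousseau approximated the solution operator of $\d_t+q^w(t,x,D_x)$, with $q$ elliptic of order two and $\alpha$-H\"older in time, by products of the operators $(e^{-hq})^w$. They obtained the rate $h^\alpha$, uniformly in time, with a loss of one derivative, and asked about degenerate equations. We show that if $\Re q\ge c|\xi|^\sigma-C$, $0<\sigma\le2$, the optimal loss is $2-\sigma$. In the elliptic case there is no loss, on $\R^n$ or on a compact manifold. The products remain stable and convergent whenever $\Re q/\log^2|\xi|\to\infty$, and this threshold is sharp. After an explicit damping of the factors, the representation holds for every equation with real principal symbol that satisfies the $L^2$ energy inequality.
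\end{abstract}
\maketitle

\section{Introduction and notation}

Let $S^m$ be the space of smooth functions on $\R^n\times\R^n$ such that
$|\d_x^\gamma\d_\xi^{\gamma'}a|\le C_{\gamma\gamma'}\est\xi^{m-|\gamma'|}$, where $\est\xi=(1+|\xi|^2)^{1/2}$. The Weyl quantization of $a$ is
\[
a^wu(x)=(2\pi)^{-n}\iint e^{i(x-y)\cdot\xi}a\big((x+y)/2,\xi\big)u(y)\,dy\,d\xi ,
\]
and $\Psi^m$ is the resulting class of operators. Let $q(t)\in S^2$ be H\"older continuous of order $\alpha\in(0,1]$ in $t$, with $\Im q(t)$ bounded in $S^1$. We study the solution operator $U(t,0)$ of
\begin{equation}\label{cauchy}
\d_tu+q^w(t)u=0,\quad 0<t\le T,\qquad u|_{t=0}=u_0 .
\end{equation}
Given a subdivision $\P=\{0=t_0<\dots<t_M=T\}$ of mesh $\Delta_\P$, set
\begin{equation}\label{product}
\W_{\P,t}=P_{(t,t_j)}P_{(t_j,t_{j-1})}\cdots P_{(t_1,t_0)},\qquad t_j\le t\le t_{j+1},
\end{equation}
where $P_{(t+h,t)}=(e^{-hq(t)})^w$.

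For elliptic symbols, $\Re q\ge c|\xi|^2-C$, the main theorem of Isozaki and Le Rousseau \cite{ILR} gives
\begin{equation}\label{old}
\sup_t\|\W_{\P,t}-U(t,0)\|_{(H^s,H^{s-1+r})}\le C\Delta_\P^{\alpha(1-r)},\qquad 0\le r<1 .
\end{equation}
Without loss of derivatives, it gives strong convergence and a time-averaged rate. The extension to degenerate equations is raised in \cite{ILR} as an open question. We prove the following.

\begin{enumerate}
\item If $\Re q\ge c\est\xi^\sigma-C$ with $0<\sigma\le2$, then
\begin{equation}\label{new}
\sup_t\|\W_{\P,t}-U(t,0)\|_{(H^s,H^{s-2+\sigma})}\le C\Delta_\P^{\alpha}.
\end{equation}
Thus in the elliptic case the full rate holds in $\mathcal L(H^s)$, while \eqref{old} only requires $\Re q\ge c|\xi|-C$. Theorem~\ref{main} gives the whole trade-off between rate and regularity, which is optimal by Proposition~\ref{optimal}.
\item If only $\Re q/\log^2\est\xi\to\infty$, the multi-product is still stable and strongly convergent in every $H^s$, and \eqref{new} holds with $\sigma=0$. This growth condition is sharp in every dimension. H\"ormander's bracket condition cannot replace it (Theorem~\ref{threshold}).
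\item Replace $e^{-hq}$ by $e^{-hq-Kh^2\est\xi^2}$, with $K$ large. Then \eqref{new} holds under the sole inequality $\Re(q^wu,u)\ge c\|u\|^2_{H^{\sigma/2}}-C\|u\|^2_{L^2}$, for any $\sigma\in[0,2]$. For $\sigma=0$ this is just the $L^2$ energy inequality.
\item For elliptic operators on a compact manifold, the Ansatz of \cite{ILR} converges at the rate $\Delta_\P^\alpha$ in $\mathcal L(H^s)$, for every $s$ (Theorem~\ref{manifold}). The result of \cite{ILR} there is \eqref{old} with $s=0$.
\end{enumerate}

As in \cite{ILR}, convergence follows from a bound $1+Ch$ for each factor, a consistency estimate and an energy estimate. The difficulty is the first of these. For degenerate $q$, derivatives of $e^{-hq}$ in $x$ and in $\xi$ cost $h^{1/2}|\xi|$ and $h^{1/2}$ respectively, so the symbolic calculus breaks down when $h|\xi|\gg1$. We instead write $\Re q$ microlocally as a sum of squares $|b|^2$, up to a constant and a bounded symbol. We then write $e^{-h|b|^2}$ as a Gaussian average of $e^{i\sqrt h\,z\cdot b}$. When $\sqrt h|z|$ is small, the quantization of this last symbol has norm at most $1+Ch|z|^2$. The other values of $z$ have total weight $e^{-c/h}$ and cause a polynomial loss in $|\xi|$. Balancing this loss against $e^{-c/h-h\Re q}$ produces the threshold $\log^2|\xi|$.

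The decomposition into squares is that of Fefferman and Phong \cite{FP}; see also \cite{Ta,LM}. The interpretation of $(e^{i\phi})^w$ as a Fourier integral operator is classical (see \cite{CHSW} for quadratic $\phi$). Its boundedness is a result of Asada--Fujiwara type \cite{AF}, which we obtain by Kuranishi's change of variables. We also use the IMS localization formula. The damping in (3) is the artificial viscosity familiar from finite difference schemes.

Fundamental solutions of degenerate parabolic equations were constructed through Volterra equations in \cite{Ts,II}. N.~Kumano-go \cite{Ku} represented them by time slicing in the left quantization. For equations of order $m$, his approximations converge in a symbol class of order $2m$, and weakly in order $0$. See \cite{KV,Po} for later developments. The degenerate symbols of \cite{Ts,Ku,Po} have all their derivatives controlled by $\Re q$, which we do not assume. Strong convergence for several quantizations is derived from Chernoff's theorem in \cite{BGS}. Rates for Chernoff products on smooth data are found in \cite{GR}, and operator-norm rates for non-autonomous Trotter products in \cite{NSZ}.

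We write $E^s=\est{D}^s$ and $\|u\|_s=\|E^su\|$, where $\|\cdot\|$ is the norm of $L^2$ or of $\mathcal L(L^2)$. The Weyl product is $\#$, and $\{f,g\}=\d_\xi f\cdot\d_xg-\d_xf\cdot\d_\xi g$. We denote by $\B$ the Fr\'echet space of smooth functions that are bounded with all their derivatives. Besides the calculus in $S^m$, we use two standard facts \cite[Section 18.6]{Ho}:
\begin{itemize}
\item symbols in a bounded subset of $\B$ give uniformly bounded operators on each $H^s$ (Calder\'on--Vaillancourt);
\item nonnegative symbols $a$ in a bounded subset of $S^2$ satisfy $a^w\ge-C$ (Fefferman--Phong).
\end{itemize}
The positive constants $c$, $C$ may change from line to line. They do not depend on the time step or the subdivision.

Section~\ref{s2} contains the estimates for one factor. Section~\ref{s3} treats stability, convergence and optimality on $\R^n$, and Section~\ref{s4} treats compact manifolds. Two technical lemmata are proved in the appendices.

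\section{A sharp $H^s$ bound without ellipticity}\label{s2}

In this section $q$ does not depend on time. All estimates are uniform over a family of pairs $(h,q)$ of the following kind.

\begin{assumption}\label{a1}
We have $0<h\le T$, $q$ is bounded in $S^2$, $\Im q$ is bounded in $S^1$, and $h\Re q\ge-C$. Moreover, for all $\eps>0$ and $N\ge0$,
\begin{equation}\label{decay}
e^{-\tau\Re q(x,\xi)}\le C_{\eps,N}\,e^{\eps/\tau}\est\xi^{-N},\qquad 0<\tau\le h .
\end{equation}
\end{assumption}

The assumption persists if $h$ is decreased or $q$ is replaced by $\bar q$. It implies that $p_h=e^{-hq}$ lies in every $S^m$, though not uniformly. We set
\[
R_h=q^wp_h^w-(qp_h)^w,\qquad
\omega_h(\xi)=\sup\big\{|p_h(x,\eta)|:\ x\in\R^n,\ \tfrac13\est\xi\le\est\eta\le3\est\xi\big\}.
\]

\begin{theorem}\label{onestep}
Let $s,m\in\R$ and $N\ge0$, and let $f$ be bounded in $S^m$. Then
\begin{gather}
\|p_h^wv\|_s\le\|\omega_h(D)v\|_s+Ch\|v\|_s,\label{sharp}\\
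\|(fp_h)^wv\|_{s-m}+h^{-1}\|R_hv\|_{s-2}\le C\big(\|\omega_h(D)v\|_s+\|v\|_{s-N}\big).\label{rough}
\end{gather}
\end{theorem}

We begin with two lemmata, proved in Appendices~\ref{appA} and~\ref{appB}. They involve a parameter $\mu\ge1$, on which no constant depends. A family of functions is \emph{bounded in $S^k_\mu$} if $|\d^\gamma f|\le C_\gamma\mu^{k-|\gamma|}$ for all $\gamma$. For $F(X,H)\in\B(\R^{2n}\times\R^{2n})$ we denote by $F(X,D_X)$ its left quantization, which acts on symbols.

\begin{lemma}\label{fio}
Let $\Phi$ be real-valued on $\R^{2n}$, with $|\Phi'|\le C\mu$ and $\Phi''$ bounded in $\B$. There is $\delta_0>0$ such that the following holds for $\phi=\delta\Phi$, $0\le\delta\le\delta_0$, and for $a$, $F$ bounded in $\B$.

{\rm(i)} We have $\|(ae^{i\phi})^w\|\le C$ and $\|(e^{i\phi})^w\|\le1+C\delta^2$.

{\rm(ii)} We have $F(X,D_X)(ae^{i\phi})=\tilde ae^{i\phi}$ with $\tilde a$ bounded in $\B$. If $F=0$ for $|H|\le2R$ and $|\phi'|\le R$, then $|\tilde a|\le C_NR^{-N}$ for all $N$.
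\end{lemma}

\begin{lemma}\label{sos}
Let $f\ge0$ be bounded in $S^4_\mu(\R^d)$. Then $f=b_0+\sum_{j=1}^Jb_j^2$, where $J$ is bounded, the $b_j$ are real and smooth, $b_0$ is bounded in $\B$, and
\[
|\d^\gamma b_j|\le C_\gamma\,\mu^{\max(2-|\gamma|,0)},\qquad 1\le j\le J .
\]
\end{lemma}

We now localize in frequency. Let $\Omega_\nu$ be the ball of center $\xi_\nu$ and radius $\lambda_\nu/20$, where $\lambda_\nu=\est{\xi_\nu}$. Let $k\Omega_\nu$ be the concentric ball $k$ times larger. Taking a bounded number of centers in each dyadic shell, we find real $\psi_\nu\in C_c^\infty(\Omega_\nu)$ with
\[
\sum_\nu\psi_\nu^2=1,\qquad|\d^\gamma\psi_\nu|\le C_\gamma\lambda_\nu^{-|\gamma|},\qquad\sum_\nu\lambda_\nu^{-1}<\infty .
\]
The balls $10\Omega_\nu$ have bounded overlap, and $\lambda_\nu/2\le\est\xi\le3\lambda_\nu/2$ on $10\Omega_\nu$. Fix $\chi_0\in C_c^\infty(\{|\xi|<1/2\};[0,1])$ equal to $1$ for $|\xi|\le1/4$. For any symbol $f$ put
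\[
f_\nu(x,\xi)=f(x,\pi_\nu(\xi)),\qquad\pi_\nu(\xi)=\xi_\nu+\chi_0\big((\xi-\xi_\nu)/\lambda_\nu\big)(\xi-\xi_\nu).
\]
The map $\pi_\nu$ takes values in $10\Omega_\nu$ and is the identity on $5\Omega_\nu$. Let $p_\nu=e^{-hq_\nu}$ and $\omega_\nu=\sup|p_\nu|$. Then
\begin{equation}\label{omega}
\omega_\nu\le\omega_h(\xi)\le C\quad(\xi\in\Omega_\nu),\qquad\omega_\nu e^{-\eps/h}\le C_{\eps,N}\lambda_\nu^{-N}.
\end{equation}

Write $\lambda=\lambda_\nu$ and $\mu=\lambda^{1/2}$, and use the variable $X=(\mu x,\xi/\mu)$. This dilation preserves $\#$, Poisson brackets and $L^2$ operator norms. If $f$ is bounded in $S^m$, then $f_\nu$ is bounded in $S_\mu^{2m}$ as a function of $X$. Lemma~\ref{sos} gives
\[
\Re q_\nu=\inf\Re q_\nu+b_0+|b|^2,\qquad b=(b_1,\dots,b_J).
\]
We call a symbol \emph{admissible} if it is a sum of a bounded number of terms $a\,(\sqrt h\,b)^\gamma p_\nu$, with $|\gamma|\le2$ and $a$ bounded in $\B$ in the variable $X$.

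\begin{lemma}\label{gauss}
Let $g$ be admissible, let $F$ be bounded in $\B$, and let $N\ge0$. Then
\[
\|p_\nu^w\|\le\omega_\nu+Ch,\qquad\|(F(X,D_X)g)^w\|\le C(\omega_\nu+\lambda^{-N}).
\]
If $F=0$ for $|H|\le\eta\mu$, with $\eta>0$ fixed, then $|F(X,D_X)g|\le C\lambda^{-N}$. The same holds if $\Im q_\nu$ is replaced by any real function bounded in $S^2_\mu$.
\end{lemma}

\begin{proof}
Let $\Gamma(z)=(4\pi)^{-J/2}e^{-|z|^2/4}$ on $\R^J$. Since $y^\gamma e^{-|y|^2}=\int e^{iz\cdot y}(i\d_z)^\gamma\Gamma\,dz$, we have
\[
a\,(\sqrt h\,b)^\gamma p_\nu=\omega_\nu\int ae^{-hb_0}e^{i\phi_z}(i\d_z)^\gamma\Gamma(z)\,dz,\qquad\phi_z=\sqrt h\,z\cdot b-h\Im q_\nu .
\]
The phase $\phi_z$ has the form required in Lemma~\ref{fio}, with $\delta=\delta_z:=\sqrt h|z|+h$. Fix $\eps\in(0,\delta_0]$ and split the integral according to whether $\delta_z\le\eps$.

For every $k$,
\[
\int_{\delta_z>\eps}\est z^k\Gamma\,dz\le C_{k,\eps}\,h\,e^{-\eps^2/(32h)}.
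\]
Indeed, if $h\le\eps/2$ then $|z|\ge\eps/(2\sqrt h)$ on this set, and otherwise the bound is trivial. Derivatives of order $k$ of $e^{i\phi_z}$ are $O((\mu\est z)^k)$. By \eqref{omega}, the contribution of $\delta_z>\eps$ is therefore $O(h\lambda^{-N})$ in $\B$, for every $N$. It remains so after applying $F(X,D_X)$, by Lemma~\ref{fio}(ii) with $\phi=0$.

For $\delta_z\le\eps$ we apply Lemma~\ref{fio} under the integral. This gives the second estimate. Since $(e^{-hb_0}-1)/h$ is bounded in $\B$, it also gives
\[
\|p_\nu^w\|\le\omega_\nu\int(1+C\delta_z^2+Ch)\Gamma\,dz+Ch\le\omega_\nu+Ch .
\]
For the pointwise estimate, take $\eps$ so small that $|\phi_z'|\le\eta\mu/2$ when $\delta_z\le\eps$, and use Lemma~\ref{fio}(ii) with $R=\eta\mu/2$. We have used nothing about $\Im q_\nu$ except its boundedness in $S^2_\mu$.
\end{proof}

\begin{lemma}\label{local}
The operator $R_{\nu,h}=q_\nu^wp_\nu^w-(q_\nu p_\nu)^w$ satisfies $\|R_{\nu,h}\|\le Ch\lambda^2(\omega_\nu+\lambda^{-N})$. If $\ell(\xi)\in C_c^\infty(10\Omega_\nu)$ is real and $|\d_\xi^\gamma\ell|\le C_\gamma\lambda^{-|\gamma|}$, then
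\[
\|[\ell(D),[\ell(D),p_\nu^w]]\|\le Ch,\qquad\|e^{\ell(D)}p_\nu^we^{-\ell(D)}\|\le\omega_\nu+Ch .
\]
\end{lemma}

\begin{proof}
Each first derivative of $q_\nu$ in $X$ has the form $\mu(a_0+\sum_{j\ge1}a_jb_j)$, with the $a_j$ bounded in $\B$. From $\d_j\d_kp_\nu=(h^2\d_jq_\nu\d_kq_\nu-h\d_j\d_kq_\nu)p_\nu$ we deduce that
\begin{equation}\label{second}
(h\lambda)^{-1}\d_X^\gamma p_\nu\quad\text{is admissible for }|\gamma|=2 .
\end{equation}
Let $f$ be bounded in $S^k_\mu$. Formula \eqref{taylor} of Appendix~\ref{appA} and Lemma~\ref{gauss} then give
\begin{equation}\label{comp}
\big\|\big(f\#p_\nu-fp_\nu-\tfrac1{2i}\{f,p_\nu\}\big)^w\big\|\le Ch\mu^k(\omega_\nu+\lambda^{-N}).
\end{equation}
The analogous bound for $p_\nu\#f$ follows by conjugation. Taking $f=q_\nu$ proves the first assertion, because $\{q_\nu,p_\nu\}=0$.

Next, $\ell(D)=\int\check\ell(y)e^{iy\cdot D}dy$ with $\int|y||\check\ell|\,dy\le C/\lambda$. Hence $\|[\ell(D),S]\|\le C\lambda^{-1}\sum_j\|[D_{x_j},S]\|$ for bounded operators $S$. Using this twice, and then \eqref{second}, we bound the double commutator by
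\[
C\lambda^{-2}\sum_{|\gamma|=2}\|(\d_x^\gamma p_\nu)^w\|\le Ch .
\]
By Taylor's formula and \eqref{comp}, we thus have, up to $O(h)$ in operator norm,
\[
e^{\ell(D)}p_\nu^we^{-\ell(D)}\simeq p_\nu^w+[\ell(D),p_\nu^w]\simeq\big((1+ih\{\ell,q_\nu\})p_\nu\big)^w\simeq\big((1+ih\beta)p_\nu\big)^w ,
\]
where $\beta=\{\ell,\Re q_\nu\}$. The last step uses that $\{\ell,\Im q_\nu\}$ is bounded in $\B$. The function $\beta$ is real and bounded in $S^2_\mu$. It also has the form $a_0+\sum_{j\ge1}a_jb_j$, with the $a_j$ bounded in $\B$. Now
\[
(1+ih\beta)p_\nu=e^{ih\beta}p_\nu+h\int_0^1(1-\theta)\,h\beta^2e^{i\theta h\beta}p_\nu\,d\theta ,
\]
and $h\beta^2e^{i\theta h\beta}p_\nu$ is admissible for the symbol $q_\nu-i\theta\beta$. Lemma~\ref{gauss}, applied to these symbols, gives the last estimate.
\end{proof}

To return to the global operators, let $\Pi_k$ be the Fourier projection onto $k\Omega_\nu$. We write $S_\nu\equiv S_\nu'$ if $\|S_\nu-S'_\nu\|_{(H^{-N},H^N)}\le C_N\lambda_\nu^{-N}$ for all $N$.

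\begin{lemma}\label{far}
Let $f$ be bounded in $S^m$, and let $g=fp_\tau$ with $0\le\tau\le h$. For $k=1,2$,
\[
g^w\Pi_k\equiv\Pi_{k+1}g^w\Pi_k=\Pi_{k+1}g_\nu^w\Pi_k\equiv g_\nu^w\Pi_k .
\]
\end{lemma}

\begin{proof}
On the Fourier side, the kernel of $g^w$ is $(2\pi)^{-n}\hat g(\zeta-\eta,(\zeta+\eta)/2)$, where $\hat g$ is the Fourier transform in $x$. Since balls are convex, this gives the middle equality.

Let $\rho\in C^\infty(\R^n)$ vanish near $0$ and be constant near infinity. Lemma~\ref{gauss}, with $\tau$ in place of $h$, gives
\begin{equation}\label{pointwise}
|\rho(D_x/\lambda')g_\nu|\le C_N\lambda^{-N},\qquad\lambda/2\le\lambda'\le2\lambda .
\end{equation}
(For $\tau=0$, use Lemma~\ref{fio}(ii) with $\phi=0$.) Each $\xi$ lies in some $\Omega_\nu$, so we also have $|\rho(D_x/\est\xi)g(x,\xi)|\le C_N\est\xi^{-N}$. Derivatives of $\rho(D_x/\est\xi)g$ are sums of expressions of the same type, with other $\rho$ and $f$. Hence $\rho(D_x/\est\xi)g$ is bounded in every $S^{-N}$. In the same way, $\rho(D_x/\lambda)g_\nu$ is $O(\lambda^{-N})$ in $\B$, in the original variables.

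Choose $\rho=1$ outside the ball of radius $1/100$. Consider the kernels associated with $g-\rho(D_x/\est\xi)g$ and $g_\nu-\rho(D_x/\lambda)g_\nu$. On their supports, $\eta\in k\Omega_\nu$ implies $|\zeta-\eta|<\lambda/20$. These two symbols therefore contribute nothing to $(1-\Pi_{k+1})g^w\Pi_k$ and $(1-\Pi_{k+1})g_\nu^w\Pi_k$. Since $\|\Pi_k\|_{(H^{-N},H^{-2N})}\le C\lambda^{-N}$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{onestep}]
Let $g=qp_\tau$. Lemma~\ref{far} gives $(qg)^w\Pi_1\equiv\Pi_3(q_\nu g_\nu)^w\Pi_1$ and
\[
q^wg^w\Pi_1\equiv q^w\Pi_2g_\nu^w\Pi_1\equiv\Pi_3q_\nu^w\Pi_2g_\nu^w\Pi_1\equiv\Pi_3q_\nu^wg_\nu^w\Pi_1 .
\]
Here we used that $q_\nu^w$ and $g_\nu^w$ have norms polynomially bounded in $\lambda$ on each Sobolev space. Thus $\d_\tau R_\tau\Pi_1\equiv\Pi_3\d_\tau R_{\nu,\tau}\Pi_1$. Both $R_\tau$ and $R_{\nu,\tau}$ vanish at $\tau=0$, so
\[
h^{-1}R_h\Pi_1\equiv h^{-1}\Pi_3R_{\nu,h}\Pi_1 .
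\]
We also have $(fp_h)^w\Pi_1\equiv\Pi_2(f_\nu p_\nu)^w\Pi_1$. Write $v=\sum\psi_\nu^2(D)v$. By Lemmata~\ref{gauss} and~\ref{local} and the bounded overlap, the left side of \eqref{rough} is at most
\[
C\Big(\sum_\nu(\omega_\nu+\lambda_\nu^{-N})^2\|\psi_\nu(D)v\|_s^2\Big)^{1/2}+C\|v\|_{s-N}.
\]
With \eqref{omega}, this proves \eqref{rough}.

For \eqref{sharp}, write $\psi_\nu$ for $\psi_\nu(D)$ and use the localization formula
\[
p_h^w=\sum_\nu\psi_\nu p_h^w\psi_\nu+\frac12\sum_\nu Z_\nu,\qquad Z_\nu=[\psi_\nu,[\psi_\nu,p_h^w]].
\]
We have
\[
Z_\nu=\Pi_2[\psi_\nu,[\psi_\nu,p_\nu^w]]\Pi_2+(1-\Pi_2)p_h^w\psi_\nu^2+\psi_\nu^2p_h^w(1-\Pi_2).
\]
Since $p_h=1-\int_0^hqp_\tau\,d\tau$, Lemma~\ref{far} for $q$ and $\bar q$ shows that the last two terms, divided by $h$, are $\equiv0$. Lemma~\ref{local} and the bounded overlap then give $\|\sum Z_\nu\|_{(H^s,H^s)}\le Ch$.

Finally let $\ell(\xi)=s\log(\est{\pi_\nu(\xi)}/\lambda_\nu)$. Then
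$E^s\psi_\nu p_h^w\psi_\nu E^{-s}=\psi_\nu e^{\ell(D)}p_\nu^we^{-\ell(D)}\psi_\nu$. By Lemma~\ref{local} and \eqref{omega},
\[
\Big|\sum_\nu(\psi_\nu p_h^w\psi_\nu v,u)_s\Big|\le\sum_\nu(\omega_\nu+Ch)\|\psi_\nu v\|_s\|\psi_\nu u\|_s\le\big(\|\omega_h(D)v\|_s+Ch\|v\|_s\big)\|u\|_s .
\]
This proves \eqref{sharp}.
\end{proof}

\section{Multi-product representation: stability, convergence and optimality}\label{s3}

We return to \eqref{cauchy} and fix $s\in\R$. In \eqref{product} we now allow the factors
\[
P_{(t+h,t)}=(e^{-h\tilde q})^w,\qquad\tilde q=q(t)+Kh\est\xi^2 .
\]
The Ansatz of \cite{ILR} corresponds to $K=0$.

\begin{assumption}\label{a2}
We have $q\in C^{0,\alpha}([0,T],S^2)$ with $0<\alpha\le1$, and $\Im q(t)$ is bounded in $S^1$. For some $\sigma\in[0,2]$, one of the following holds uniformly in $t$.

{\rm(A)} $K=0$, $\Re q\ge c\est\xi^\sigma-C$, and $\Re q/\log^2\est\xi\to\infty$ as $|\xi|\to\infty$, uniformly in $x$. The last condition is automatic if $\sigma>0$.

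{\rm(B)} $\Re(q^w(t)u,u)\ge c\|u\|_{\sigma/2}^2-C\|u\|^2$ for $u\in\mathcal S(\R^n)$. The constant $K$ is fixed with $K\ge K_0$, and $K\Delta_\P\le1$. Here $K_0=K_0(q,s,T)\ge1$ is determined below.
\end{assumption}

Put $\Lambda=E^\sigma$. Adding a constant to $q$ multiplies $U(t,0)$ and $\W_{\P,t}$ by the same exponential. We may thus assume $(\Re q)^w\ge c\Lambda$, using the Fefferman--Phong inequality in case (A). In case (A) we may also assume $\Re q\ge c\est\xi^\sigma$.

Modulo $S^0$, the symbol of $E^rq^wE^{-r}$ is $q-ir\est\xi^{-2}\xi\cdot\d_xq$. Hence
\begin{equation}\label{conj}
E^rq^wE^{-r}=(\Re q)^w+B,\qquad B\in\Psi^1,\quad B+B^*\in\Psi^0,
\end{equation}
with uniform bounds. By Gronwall's lemma, for every $r\in\R$,
\begin{equation}\label{energy}
\sup_t\|y\|_r^2+\int_0^T\|y\|_{r+\sigma/2}^2\,dt\le C\|y(0)\|_r^2+C\int_0^T\|(\d_t+q^w)y\|_{r-\sigma/2}^2\,dt
\end{equation}
whenever $y$ is continuous and piecewise $C^1$ with values in $H^\infty$. The same holds for the backward adjoint problem. The usual duality argument \cite[Section 23.1]{Ho} then gives a unique solution operator $U(t,0)$, bounded on every $H^r$.

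Let us check that the pairs $(h,\tilde q)$ satisfy Assumption~\ref{a1}. In case (A), for every $L>0$ we have $\Re q\ge L\log^2\est\xi-C_L$. Then \eqref{decay} follows from
\[
\eps/\tau+\tau L\log^2\est\xi\ge2\sqrt{\eps L}\,\log\est\xi .
\]
In case (B), test the hypothesis on $u=(\lambda/\pi)^{n/4}e^{ix\cdot\xi_0-\lambda|x-x_0|^2/2}$, with $\lambda=\est{\xi_0}$. We have $\|u\|_{\sigma/2}^2\ge\lambda^\sigma/2$, and a second-order Taylor expansion gives
\[
(q^wu,u)=\pi^{-n}\iint q\,e^{-\lambda|x-x_0|^2-|\xi-\xi_0|^2/\lambda}\,dx\,d\xi=q(x_0,\xi_0)+O(\lambda).
\]
Hence $\Re q\ge c\est\xi^\sigma-C\est\xi$. For $K\ge1$ and $\tau\le h$ it follows that
\begin{equation}\label{damped}
\tau\Re\tilde q\ge c\tau\est\xi^\sigma+\tfrac12K\tau h\est\xi^2-C .
\end{equation}
Since $K\tau h\ge\tau^2$, Assumption~\ref{a1} holds, \emph{uniformly in $K$ and $h$} subject to $K\ge1$, $Kh\le1$.

In both cases $\omega_h(\xi)\le Ce^{-ch\est\xi^\sigma}$. If $v\in H^\infty$, all weak derivatives of $h\mapsto P_{(t+h,t)}v$ are bounded in $H^\infty$, by \eqref{rough}. This map is therefore smooth up to $h=0$.

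\subsection{Stability}
The dissipation during one step is measured by
\begin{equation}\label{dh}
d_h(A)=1-(1+hA)^{-1}=\int_0^hA(1+\tau A)^{-2}\,d\tau .
\end{equation}
This is an operator monotone function of $A\ge0$. We need an elementary trace inequality.

\begin{lemma}\label{trace}
Let $A$ be a positive, boundedly invertible self-adjoint operator, and let $y\in C^1([0,h],D(A))$. Then
\[
(d_h(A)y(0),y(0))\le2\int_0^h\Big(\|A^{1/2}y\|^2+\|\min(h,A^{-1})^{1/2}y'\|^2\Big)d\tau .
\]
\end{lemma}

\begin{proof}
By the spectral theorem we may take $A$ to be a number. With $l=\min(h,1/A)$ we have $|y(0)|^2\le2\int_0^l(l^{-1}|y|^2+l|y'|^2)\,d\tau$. Now use $d_h(A)\le lA\le1$.
\end{proof}

\begin{proposition}\label{stable}
Each factor of the multi-product satisfies
\begin{equation}\label{dissip}
\|P_{(t+h,t)}v\|_s^2+c\,(d_h(\Lambda)v,v)_s\le(1+Ch)\|v\|_s^2 .
\end{equation}
Consequently, with $w_j=\W_{\P,t_j}u$ and $h_j=t_{j+1}-t_j$,
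\begin{equation}\label{stab}
\sup_t\|\W_{\P,t}u\|_s^2+\sum_j(d_{h_j}(\Lambda)w_j,w_j)_s\le C\|u\|_s^2 .
\end{equation}
\end{proposition}

\begin{proof}
Estimate \eqref{stab} follows from \eqref{dissip} by iteration and telescoping. In case (A) we have $\omega_h\le e^{-ch\est\xi^\sigma}$, and \eqref{dissip} follows by squaring \eqref{sharp}.

In case (B), all constants in this proof are independent of $K$. Let $L=KhE^2$ and $A=(\Re\tilde q)^w$, so that $A\ge c\Lambda+L$. By \eqref{damped} the operator $A$ is elliptic, hence self-adjoint with domain $H^2$. For $v\in H^\infty$ set $y(\tau)=E^s(e^{-\tau\tilde q})^wv$, $0\le\tau\le h$. By \eqref{conj} for $\tilde q$,
\[
y'+Ay+By=z,\qquad z=E^sR_\tau v,
\]
where $R_\tau$ is formed with $\tilde q$. Put
\[
\mathcal D=(d_h(A)y(0),y(0)),\qquad\mathcal E=\int_0^h\|A^{1/2}y\|^2d\tau,\qquad\mathcal R=\int_0^h\|A^{-1/2}z\|^2d\tau .
\]
By \eqref{damped}, $\omega_\tau(\xi)+\est\xi^{-2}\le C(1+\tau Kh\est\xi^2)^{-1}$. Using $A^{-1}\le L^{-1}$, \eqref{rough} and $\tau\le h$, we get
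\[
\|A^{-1/2}z\|\le(Kh)^{-1/2}\|R_\tau v\|_{s-1}\le CK^{-1}\|L^{1/2}(1+\tau L)^{-1}y(0)\| .
\]
Since $d_h(L)\le d_h(A)$, \eqref{dh} gives $\mathcal R\le CK^{-2}\mathcal D$.

On the other hand $h\|By\|^2\le C\|L^{1/2}y\|^2\le C\|A^{1/2}y\|^2$. Lemma~\ref{trace} and the equation for $y$ thus give $\mathcal D\le C(\mathcal E+\mathcal R)$. If $K_0$ is large, these two bounds imply $\mathcal D\le C\mathcal E$ and $\mathcal R\le\mathcal E/2$.

As $B+B^*$ is bounded,
\[
\tfrac d{d\tau}\|y\|^2+\|A^{1/2}y\|^2\le C\|y\|^2+\|A^{-1/2}z\|^2 .
\]
Since $\mathcal R\le C\|y(0)\|^2$, this first gives $\sup_\tau\|y\|\le C\|y(0)\|$, and then
\[
\|y(h)\|^2+\mathcal E/2\le(1+Ch)\|y(0)\|^2 .
\]
Finally $\mathcal E\ge c\mathcal D$ and $d_h(A)\ge c\,d_h(\Lambda)$, which proves \eqref{dissip}.
\end{proof}

We fix $K_0$ so that the proposition holds for both $s$ and $s+2$.

\subsection{Convergence}
The consistency estimate retains the smoothing effect of each factor. From now on, constants may depend on $K$.

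\begin{proposition}\label{consistent}
For $r\in\R$ and $h=t'-t$,
\[
\|(\d_{t'}+q^w(t'))P_{(t',t)}v\|_{r-2}\le Ch^\alpha\|(1+h\Lambda)^{-2}v\|_r .
\]
\end{proposition}

\begin{proof}
With $p_h$ and $R_h$ formed with $\tilde q$, the operator on the left equals
\[
(q(t')-\tilde q)^wp_h^w+R_h-Kh(\est\xi^2p_h)^w .
\]
The symbol $h^{-\alpha}(q(t')-\tilde q)$ is bounded in $S^2$. Apply \eqref{rough}, noting that $\omega_h(\xi)+\est\xi^{-4}\le C(1+h\est\xi^\sigma)^{-2}$.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let Assumption~\ref{a2} hold, and put $\kappa=\max\{\sigma,(2-\sigma)/\alpha\}$. Then
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|\W_{\P,t}-U(t,0)\|_{(H^s,H^{s-2+\sigma+\kappa\theta})}\le C\Delta_\P^{\alpha-\theta},\qquad0\le\theta\le\alpha .
\end{equation}
Moreover $\W_{\P,t}\to U(t,0)$ strongly in $H^s$ as $\Delta_\P\to0$, uniformly in $t$. If $\sigma(1+\alpha)>2$, the convergence holds in the norm of $\mathcal L(H^s)$, at the rate $\Delta_\P^{\alpha+1-2/\sigma}$. For elliptic $q$ this rate is $\Delta_\P^\alpha$.
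\end{theorem}

\begin{proof}
Let $u\in H^\infty$ and $g(t)=(\d_t+q^w(t))\W_{\P,t}u$. Put $r=s-2+\sigma+\sigma\theta$. For $t=t_j+\tau$ with $0<\tau<h_j$, Proposition~\ref{consistent} and $(\tau\Lambda)^\theta\le1+\tau\Lambda$ give
\[
\|g(t)\|_{r-\sigma/2}\le C\tau^\alpha\|\Lambda^{\theta+1/2}(1+\tau\Lambda)^{-2}w_j\|_s\le C\Delta_\P^{\alpha-\theta}\|\Lambda^{1/2}(1+\tau\Lambda)^{-1}w_j\|_s .
\]
By \eqref{dh},
\begin{equation}\label{residual}
\int_0^T\|g\|_{r-\sigma/2}^2\,dt\le C\Delta_\P^{2(\alpha-\theta)}\sum_j(d_{h_j}(\Lambda)w_j,w_j)_s .
\end{equation}
Apply \eqref{energy} to $(\W_{\P,t}-U(t,0))u$ and use \eqref{stab}. This proves \eqref{rate} with $\sigma$ in place of $\kappa$. Interpolating between the case $\theta=0$ and the uniform bound in $\mathcal L(H^s)$ proves it with $(2-\sigma)/\alpha$ in place of $\kappa$.

Data in $H^{s+2}$ give convergence in $H^s$, so strong convergence follows from density and \eqref{stab}. If $\sigma(1+\alpha)>2$, then $\kappa=\sigma$, and we take $\theta=(2-\sigma)/\sigma$.
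\end{proof}

\subsection{Optimality}
Throughout this subsection $K=0$. We make no optimality claim for the damped Ansatz.

\begin{proposition}\label{optimal}
Let $0<\sigma\le2$ and $0<\alpha\le1$. There are a symbol satisfying {\rm(A)} and subdivisions with $\Delta_\P\to0$ for which the left side of \eqref{rate} is at least $c\Delta_\P^{\alpha-\theta}$. Moreover, no rate better than $\Delta_\P^\alpha$ holds in general, even for smooth data.
\end{proposition}

\begin{proof}
Let $\lambda_k=2^k$ and $h_k=\lambda_k^{-\kappa}$. Take $0\le\chi\in C_c^\infty(\{3/4<|\xi|<3/2\})$ equal to $1$ near the unit sphere, and set
\[
q=\est\xi^\sigma+\sum_{k\ge1}h_k^\alpha|\sin(\pi t/h_k)|\,\lambda_k^2\chi(\xi/\lambda_k).
\]
This symbol satisfies Assumption~\ref{a2}(A). For large $k$, subdivide at the multiples of $h_k$. Since $\kappa\ge\sigma$, one such multiple $t$ lies in $[\lambda_k^{-\sigma},2\lambda_k^{-\sigma}]$. Near $|\xi|=\lambda_k$, the Fourier multiplier $\W_{\P,t}-U(t,0)$ equals
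\[
e^{-t\est\xi^\sigma}\big(1-e^{-2th_k^\alpha\lambda_k^2/\pi}\big)\ge c\,h_k^\alpha\lambda_k^{2-\sigma},
\]
because $h_k^\alpha\lambda_k^{2-\sigma}\le1$. Multiplying by $\lambda_k^{-2+\sigma+\kappa\theta}$ gives $c\,h_k^{\alpha-\theta}$.

For the second assertion take $q=\est\xi^2+a(t)$. Let $a(t)=t$ if $\alpha=1$, and $a(t)=\sum_{j\ge0}2^{-j\alpha}\cos(2^{j+1}\pi t/T)$ otherwise. With $2^k$ equal steps, $\W_{\P,T}=e^{-\epsilon_k}U(T,0)$, where $\epsilon_k$ is the error of the left Riemann sum of $a$. It equals $-T\Delta_\P/2$ in the first case and $T\sum_{j\ge k}2^{-j\alpha}$ in the second.
\end{proof}

Letting $\sigma\to0$ shows that the exponents in \eqref{rate} are also optimal for $\sigma=0$. Taking $\theta=\alpha$ shows that uniform convergence in $\mathcal L(H^s)$ can fail whenever $\sigma(1+\alpha)\le2$. We turn to the logarithmic condition, with time-independent symbols and $p_h=e^{-hq}$.

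\begin{theorem}\label{threshold}
{\rm(i)} Let $n\ge1$, let $\mathsf m(\xi)\ge0$ be a radial symbol in $S^2$, and let $q=\xi_1^2\sin^2x_1+\mathsf m(\xi)$. If $\mathsf m/\log^2\est\xi$ does not tend to $\infty$, there are $u\in\mathcal S$ and $s$ such that $\limsup_{h\to0}\|p_h^wu\|_s=\infty$. Thus the multi-product converges strongly in every $H^s$, uniformly in $t$, if and only if $\mathsf m/\log^2\est\xi\to\infty$.

{\rm(ii)} Let $a_1,\dots,a_J$ be real vector fields with coefficients in $\B$, where $1\le J<n/2$ and $a_1(x)=x$ on some ball. Let $q_0=\sum_j(a_j(x)\cdot\xi)^2$. There is $u\in C_c^\infty$ such that $(e^{-hq_0})^wu\notin L^2$ for every $h>0$.

{\rm(iii)} With $q_0$ and $u$ as in {\rm(ii)}, there is $\mathsf m(\xi)\ge0$ in $S^2$, with $\mathsf m\sim c\log^2|\xi|$, such that for $q=q_0+\mathsf m$ and $M$ equal steps,
\[
(\W_{\P,T}u,u)\ge e^{c'M^2}\qquad\text{for all large even }M .
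\]
\end{theorem}

\begin{proof}
(i) The function $\sqrt{\mathsf m}$ is Lipschitz, because $\mathsf m\ge0$ has bounded second derivatives. Hence there are arbitrarily large integers $k$ with $\mathsf m(ke_1+\eta)\le C\log^2k$ for $|\eta|\le1$. Let $u\ne0$ have $\hat u\in C_c^\infty(\{|\eta|<1\})$. We have
\[
e^{-4y\sin^2x_1}=\sum_{k\in\mathbf Z}c_{|k|}(y)e^{2ikx_1},\qquad c_k(y)=e^{-2y}\sum_{j\ge0}\frac{y^{2j+k}}{j!\,(j+k)!}.
\]
Therefore, for $|\eta|<1$,
\[
\widehat{p_h^wu}(2ke_1+\eta)=c_k\big(h(k+\eta_1)^2/4\big)\,e^{-h\mathsf m(ke_1+\eta)}\,\hat u(\eta).
\]
Keeping the term $j=\lceil y\rceil$ and using Stirling's formula gives $c_k(y)\ge cy^{-1}e^{-k(k+1)/y}$ for $y\ge1$. With $h=1/\log k$ we obtain $\|p_h^wu\|_s\ge ck^{s-7-C}$, which is unbounded if $s$ is large. Since $p_h^w$ is the first step of the multi-product, uniform convergence fails. The converse is Theorem~\ref{main}.

(ii) and (iii). Let $\mathsf m(\xi)=f(|\xi|^2)$. In case (ii) take $f=0$, and in case (iii) take
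\[
f(\rho)=\frac1{300}\int_0^1(1-e^{-r\rho})\log(1/r)\,\frac{dr}r\sim\frac{\log^2\rho}{600}\qquad(\rho\to\infty).
\]
Then $f^{(k)}(\rho)=O(\rho^{-k}\log\rho)$ for $k\ge1$, so $\mathsf m\in S^2$. Since $f$ is a Bernstein function vanishing at $0$, there is a random variable $S\ge0$ with $e^{-hf(\rho)}=\mathbf E\,e^{-\rho S}$ \cite[Chapter 5]{SSV}.

Let $\zeta\in\R^J$ and $Z\in\R^n$ be centered Gaussian vectors with covariances $2hI$ and $I$, such that $S,\zeta,Z$ are independent. With $V(x)=\sum\zeta_ja_j(x)+\sqrt{2S}Z$ we have $p_h=\mathbf E\,e^{iV(x)\cdot\xi}$. Hence, for real test functions,
\[
(v,p_h^wu)=(p_h^wv,u)=\mathbf E\int v\big(x+V(x)/2\big)\,u\big(x-V(x)/2\big)\,dx .
\]
Let $0<\eps\le1$ and consider the event $|\zeta+2e_1|\le\eps$, $S\le\eps^2$, $|Z|\le1$. On this event, for $x$ in the ball where $a_1(x)=x$, we have $|x+V/2|\le C_0\eps$ and $|x-V/2|\le C_0$. Take $0\le u\in C_c^\infty$ equal to $1$ for $|x|\le C_0$, and $v=u(\cdot/\eps)$. The integrand is nonnegative and $\|v\|=\eps^{n/2}\|u\|$, so
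\[
\|p_h^wu\|\ge c\,h^{-J/2}e^{-9/(4h)}\,\eps^{J-n/2}\,\mathbf P(S\le\eps^2).
\]
In case (ii), $S=0$, and we let $\eps\to0$.

In case (iii), take $\eps=e^{-8/h}$. For small $h$,
\[
\mathbf P(S\le\eps^2)\ge e^{-hf(\eps^{-3})}-e^{-1/\eps}\ge\tfrac12e^{-1/h}.
\]
As $J-n/2\le-1/2$, we get $\|p_h^wu\|\ge ce^{3/(4h)}$. Here $p_h\in S^0$ is real, so $p_h^w$ is bounded and self-adjoint. For $h=T/M$ with $M$ even, the spectral theorem and Jensen's inequality give
\[
((p_h^w)^Mu,u)\ge\|u\|^{2-M}\|p_h^wu\|^M\ge e^{c'M^2}.\qedhere
\]
\end{proof}

Part (ii) includes H\"ormander sums of squares. On $\R^5$ the fields
\[
\d_1,\qquad\cos y_1\,\d_2+\sin y_1\,\d_3+\cos2y_1\,\d_4+\sin2y_1\,\d_5
\]
satisfy the bracket condition. Push them forward by a diffeomorphism that equals $y\mapsto e^{y_1}(1,y_2,\dots,y_5)$ near $0$ and is a translation outside a compact set. The first field becomes $x\cdot\d_x$ near $e_1$. For this equation the undamped Ansatz fails at the first step, whereas case (B) of Theorem~\ref{main} applies.

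\section{Convergence without loss on a compact manifold}\label{s4}

\subsection{Setting}
Let $\M$ be a compact manifold without boundary. Let $A(t)$ be a second-order differential operator on $\M$ with real, uniformly positive definite principal symbol. Its coefficients are $C^{0,\alpha}$ in $t$ with values in $C^\infty$. Let $\Lambda$ be the identity plus the nonnegative Laplacian of a fixed metric, and put $\|u\|_s=\|\Lambda^{s/2}u\|$. By G{\aa}rding's inequality, \eqref{energy} holds for $\d_t+A(t)$ with $\sigma=2$. We again denote the solution operator by $U(t,0)$.

The following Ansatz is that of \cite[Section 4]{ILR}. Take finitely many smooth real $\varphi_i$, supported in coordinate charts, with $\sum\varphi_i^2=1$. The operator $Q=A+\frac12\sum[\varphi_i,[\varphi_i,A]]$ differs from $A$ by a function, and $A=\sum\varphi_iQ\varphi_i$. In the $i$-th chart, extend $Q(t)$ from a neighborhood of $\operatorname{supp}\varphi_i$ to a differential operator $q_i^w(t)$ on $\R^n$ satisfying Assumption~\ref{a2}(A) with $\sigma=2$. Omitting the chart maps, set
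\[
P_{(t+h,t)}=\sum_i\varphi_iP_i\varphi_i,\qquad P_i=(e^{-hq_i(t)})^w,
\]
and define $\W_{\P,t}$ by \eqref{product}.

\subsection{Consistency with smoothing}

\begin{proposition}\label{consistentM}
For $r\in\R$ and $h=t'-t$,
\[
\|(\d_{t'}+A(t'))P_{(t',t)}v\|_{r-2}\le Ch^\alpha\|(1+h\Lambda)^{-2}v\|_r .
\]
\end{proposition}

\begin{proof}
Write $F(h)=\mathcal O(h^a,m)$ if $\|F(h)\|_{(H^r,H^{r-m+k})}\le C_{r,k}h^{a-k/2}$ for all $r\in\R$ and $k\ge0$. By \eqref{rough}, $P_i=\mathcal O(1,0)$ and $R_i:=(\d_h+q_i^w(t))P_i=\mathcal O(h,2)$. In particular $R_i=\mathcal O(1,0)$. With $Q=Q(t)$, the standard smoothing estimate for a parabolic semigroup reads $e^{-hQ}=\mathcal O(1,0)$.

Let $\chi_i$ be a cutoff equal to $1$ near $\operatorname{supp}\varphi_i$, supported where $q_i^w=Q$. The operator $Y_i=\chi_iP_i\varphi_i-\varphi_ie^{-hQ}$ vanishes at $h=0$, and
\[
(\d_h+Q)Y_i=\chi_iR_i\varphi_i+[Q,\chi_i]P_i\varphi_i-[Q,\varphi_i]e^{-hQ}=\mathcal O(1,1).
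\]
Split Duhamel's integral at $h/2$. Use the smoothing of the semigroup on the first half and that of the right side on the second. This gives $Y_i=\mathcal O(h,1)$.

The differential operators $B_i=A(t)\varphi_i-\varphi_iQ$ have order one and are supported in $\operatorname{supp}\varphi_i$. They satisfy $\sum B_i\varphi_i=0$. Consequently
\[
(\d_h+A(t))P_{(t+h,t)}=\sum_i(\varphi_iR_i\varphi_i+B_i\chi_iP_i\varphi_i)=\sum_i(\varphi_iR_i\varphi_i+B_iY_i)=\mathcal O(h,2).
\]
Replacing $A(t)$ by $A(t')$ adds a term $\mathcal O(h^\alpha,2)$. To conclude, split $v$ spectrally at $\Lambda=1/h$, and use $k=0$ for the lower part and $k=4$ for the upper part.
\end{proof}

\subsection{The representation theorem}

\begin{theorem}\label{manifold}
For every $s\in\R$ and all sufficiently fine subdivisions,
\[
\sup_{0\le t\le T}\|\W_{\P,t}-U(t,0)\|_{(H^s(\M),H^{s+2\theta}(\M))}\le C\Delta_\P^{\alpha-\theta},\qquad0\le\theta\le\alpha .
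\]
\end{theorem}

\begin{proof}
Let $u$ be smooth, $w=\W_{\P,t}u$ and $g=(\d_t+A)w$. Put $\mathcal D=\sum_j(d_{h_j}(\Lambda)w_j,w_j)_s$, with $w_j=w(t_j)$. Proposition~\ref{consistentM} yields \eqref{residual} with $\sigma=2$, as before. We use Lemma~\ref{trace} on each step, then $\d_tw=g-Aw$ and \eqref{energy}, and finally \eqref{residual} with $\theta=0$:
\begin{align*}
\mathcal D&\le2\int_0^T\big(\|w\|_{s+1}^2+\|\d_tw\|_{s-1}^2\big)dt\\
&\le C\|u\|_s^2+C\int_0^T\|g\|_{s-1}^2\,dt\le C\|u\|_s^2+C\Delta_\P^{2\alpha}\mathcal D .
\end{align*}
For small $\Delta_\P$ this gives $\mathcal D\le C\|u\|_s^2$. The theorem now follows from \eqref{residual} and \eqref{energy} applied to $w-U(t,0)u$.
\end{proof}

\appendix
\section{Composition formulae for oscillating symbols}\label{appA}

\subsection{Oscillatory integrals}
For $a(Y,H)\in\B(\R^{4n})$ let $I[a]=(2\pi)^{-2n}\iint e^{-iY\cdot H}a\,dY\,dH$. For $k>n$ this oscillatory integral equals the convergent integral
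\[
(2\pi)^{-2n}\iint e^{-iY\cdot H}\est Y^{-2k}\est{D_H}^{2k}\big(\est H^{-2k}\est{D_Y}^{2k}a\big)\,dY\,dH .
\]
Thus, if $a(X,Y,H)$ is bounded in $\B$, so is $I[a](X)$. If moreover $a=0$ for $|H|\le R$, then $I[a]=O(R^{-N})$ for all $N$. Also $I[1]=1$.

The changes of variables below, and their inverses, have bounded derivatives of all positive orders. They are justified by inserting a cutoff $\chi(\eps Y,\eps H)$, which stays bounded in $\B$ in the new variables, and letting $\eps\to0$.

Let $\J(H_x,H_\xi)=(-H_\xi,H_x)$. For $f,g\in\B(\R^{2n})$ set
\[
f\#_\theta g\,(X)=I\big[f(X+\theta\J H/2)\,g(X+Y)\big].
\]
This is $F(X,D_X)g$ with $F(X,H)=f(X+\theta\J H/2)$. It equals $fg$ for $\theta=0$ and $f\#g$ for $\theta=1$. Integration by parts gives
\[
\d_\theta(f\#_\theta g)=\tfrac1{2i}\sum_j(\d_{\xi_j}f\#_\theta\d_{x_j}g-\d_{x_j}f\#_\theta\d_{\xi_j}g).
\]
Taylor's formula in $\theta$ then yields, with numerical constants $c_{\gamma\gamma'}$,
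\begin{equation}\label{taylor}
f\#g=fg+\frac1{2i}\{f,g\}+\sum_{|\gamma|=|\gamma'|=2}c_{\gamma\gamma'}\int_0^1(1-\theta)\,\d^\gamma f\,\#_\theta\,\d^{\gamma'}g\,d\theta .
\end{equation}

\subsection{Proof of Lemma~\ref{fio}}
Let $G(X,Y)=\int_0^1\phi'(X+rY)\,dr$, so that $\phi(X+Y)-\phi(X)=Y\cdot G(X,Y)$. All derivatives of $G$ of positive order are $O(\delta)$. Translating $H$ by $G$ gives
\[
e^{-i\phi}F(X,D_X)(ae^{i\phi})=I\big[F(X,H+G(X,Y))\,a(X+Y)\big].
\]
The amplitude is bounded in $\B$. Under the additional hypothesis of (ii), it vanishes for $|H|\le R$. This proves (ii).

For (i), let $\mathcal T=(ae^{i\phi})^w$ and $X_H=X+\J H/2$. In the integral for the symbol of $\mathcal T^*\mathcal T$, substitute $Y=\J H/2+V$. Since $\J H\cdot H=0$, this symbol is
\[
(2\pi)^{-2n}\iint e^{-iV\cdot\Theta}\,\overline{a(X_H)}\,a(X_H+V)\,dV\,dH,\qquad\Theta=H-G(X_H,V).
\]
We have $\d\Theta/\d H=\mathrm{Id}-\frac12S\J$, where $S=\int_0^1\phi''(X_H+rV)\,dr$. If $\delta_0$ is small, $H\mapsto\Theta$ is a global diffeomorphism, by the contraction principle. Its inverse has bounded derivatives of all positive orders in $(X,V,\Theta)$. In the variables $(V,\Theta)$ the symbol becomes
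\[
I\big[\,\overline{a(X_H)}\,a(X_H+V)\det(\mathrm{Id}-\tfrac12S\J)^{-1}\big],
\]
which is bounded in $\B$. Hence $\|\mathcal T\|\le C$.

Since $S$ is symmetric and $\J$ is antisymmetric, $\operatorname{tr}(S\J)=0$. The determinant is therefore $1+O(\delta^2)$ in $\B$. For $a=1$ we conclude that $\|\mathcal T^*\mathcal T-1\|\le C\delta^2$. \qed

\section{Decomposition into squares}\label{appB}

We prove Lemma~\ref{sos} by the induction on the dimension of \cite{FP}, stopped at the unit scale. For $d=0$ take $b_1=\sqrt f$. Let $d\ge1$. After multiplying $f$ by a fixed constant, we may assume that $f^{(4)}$ has norm at most $1$ as a multilinear form. Set
\[
\rho=\rho(X)=\max\{1,f(X)^{1/4},|f''(X)|^{1/2}\}\le C\mu,\qquad F_X(Y)=\rho^{-4}f(X+\rho Y),
\]
where $|f''|$ is the operator norm.

We have $F_X(0)\le1$ and $|F_X''(0)|\le1$. The derivatives of $F_X$ of order at least $4$ are uniformly bounded. Taylor's formula and $F_X(\pm Y)\ge0$ bound $F_X'(0)Y+F_X'''(0)Y^3/6$ on the unit ball, and hence bound $F_X'(0)$ and $F_X'''(0)$. So all derivatives of $F_X$ are uniformly bounded on the unit ball. Since
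\[
\rho(X+\rho Y)/\rho=\max\{\rho^{-1},F_X(Y)^{1/4},|F_X''(Y)|^{1/2}\},
\]
this ratio lies in $[1/2,2]$ for $|Y|\le c$. In other words, $\rho$ is slowly varying.

For any small fixed $\eps$ there is then a partition $\sum\chi_k^2=1$ with the following properties \cite[Section 1.4]{Ho}. The function $\chi_k$ is supported in the ball $B(X_k,\eps\rho_k)$, where $\rho_k=\rho(X_k)$, and $|\d^\gamma\chi_k|\le C_\gamma\rho_k^{-|\gamma|}$. The balls split into a bounded number of families of disjoint balls.

It suffices to decompose $f$ on each ball, with $\rho_k$ in place of $\mu$ in the bounds. Indeed, multiplying the local $b_j$, $j\ge1$, by $\chi_k$ and the local $b_0$ by $\chi_k^2$ preserves these bounds. We then add the pieces within each family.

If $\rho_k=1$, take $b_0=f$. Otherwise $F=F_{X_k}$ satisfies $\max\{F(0),|F''(0)|\}=1$. Let $\eta\le1/4$ be a small constant, chosen below before $\eps$. If $F(0)\ge\eta$, then $F\ge\eta/2$ for $|Y|\le\eps$, and we take $b_1=\rho_k^2\sqrt F$.

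If $F(0)<\eta$, then after a rotation $\d_1^2F(0)=\pm1$. The sign is $+$, because
\[
0\le F(e_1)+F(-e_1)\le2\eta+\d_1^2F(0)+1/12 .
\]
Write $Y=(Y_1,Y')$. There is a uniform $\eps_1>0$ such that $\d_1^2F\ge1/2$ for $|Y_1|,|Y'|\le\eps_1$. Positivity of $F$ gives $|\d_1F(0)|\le C\sqrt\eta$. Choose $\eta$, and then $\eps\le\eps_1/2$, so that $|\d_1F(0,Y')|<\eps_1/2$ for $|Y'|\le2\eps$. For these $Y'$, the function $\d_1F(\cdot,Y')$ has a unique zero $y(Y')\in(-\eps_1,\eps_1)$, and $y$ has uniformly bounded derivatives. Taylor's formula gives
\[
F(Y)=(Y_1-y(Y'))^2G(Y)+\tilde F(Y'),\qquad G\ge\tfrac14,\quad\tilde F(Y')=F(y(Y'),Y')\ge0 .
\]
The first term contributes the square of $\rho_k^2(Y_1-y)\sqrt G$, which satisfies the required bounds in the variable $X$. Let $\zeta\ge0$ be a cutoff equal to $1$ for $|Y'|\le\eps$ and supported in $|Y'|<2\eps$. The function $Z\mapsto\rho_k^4(\zeta\tilde F)(Z/\rho_k)$ is nonnegative and bounded in $S^4_{\rho_k}(\R^{d-1})$. Applying the induction hypothesis to it completes the proof. \qed

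\begin{thebibliography}{CHSW}
\bibitem[AF]{AF} K. Asada and D. Fujiwara, \emph{On some oscillatory integral transformations in $L^2(\R^n)$}, Japan. J. Math. 4 (1978), 299--361.
\bibitem[BGS]{BGS} Ya. Butko, M. Grothaus and O. Smolyanov, \emph{Feynman formulae and phase space Feynman path integrals for tau-quantization of some L\'evy--Khintchine type Hamilton functions}, arXiv:1311.2883.
\bibitem[CHSW]{CHSW} L. Coburn, M. Hitrik, J. Sj\"ostrand and F. White, \emph{Weyl symbols and boundedness of Toeplitz operators}, arXiv:1907.06132.
\bibitem[FP]{FP} C. Fefferman and D. H. Phong, \emph{On positivity of pseudo-differential operators}, Proc. Nat. Acad. Sci. USA 75 (1978), 4673--4674.
\bibitem[GR]{GR} O. E. Galkin and I. D. Remizov, \emph{Upper and lower estimates for rate of convergence in the Chernoff product formula for semigroups of operators}, arXiv:2104.01249.
\bibitem[H]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators}, vols. I and III, Springer, 1983 and 1985.
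\bibitem[ILR]{ILR} H. Isozaki and J. Le Rousseau, \emph{Pseudodifferential multi-product representation of the solution operator of a parabolic equation}, Comm. Partial Differential Equations 34 (2009), no. 7; arXiv:0801.3838.
\bibitem[II]{II} C. Iwasaki and N. Iwasaki, \emph{Parametrix for a degenerate parabolic equation and its application to the asymptotic behavior of spectral functions for stationary problems}, Publ. RIMS 17 (1981), 577--655.
\bibitem[K]{Ku} N. Kumano-go, \emph{A Hamiltonian path integral for a degenerate parabolic pseudo-differential operator}, J. Math. Sci. Univ. Tokyo 3 (1996), 57--72.
\bibitem[KV]{KV} N. Kumano-go and A. S. Vasudeva Murthy, \emph{Phase space Feynman path integrals of higher order parabolic type with general functional as integrand}, Bull. Sci. Math. 139 (2015).
\bibitem[LM]{LM} N. Lerner and Y. Morimoto, \emph{On the Fefferman--Phong inequality and a Wiener-type algebra of pseudodifferential operators}, Publ. RIMS 43 (2007), 329--371.
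\bibitem[NSZ]{NSZ} H. Neidhardt, A. Stephan and V. A. Zagrebnov, \emph{Convergence rate estimates for Trotter product approximations of solution operators for non-autonomous Cauchy problems}, arXiv:1612.06147.
\bibitem[P]{Po} A. Potrykus, \emph{A pseudo-differential operator construction of Markov processes using Feynman path integrals}, arXiv:1204.5624.
\bibitem[SSV]{SSV} R. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein functions}, 2nd ed., De Gruyter, 2012.
\bibitem[Ta]{Ta} D. Tataru, \emph{On the Fefferman--Phong inequality and related problems}, Comm. Partial Differential Equations 27 (2002), 2101--2138.
\bibitem[Ts]{Ts} C. Tsutsumi, \emph{The fundamental solution for a degenerate parabolic pseudo-differential operator}, Proc. Japan Acad. 50 (1974), 11--15.
\end{thebibliography}
\end{document}
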